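\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\type}{type}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\DMA}{\mathcal D_{\mathrm{MA}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\sloppy

\title[Gabor systems and the Monge--Amp\`ere density]
{Completeness of Gabor Gaussian systems and the Monge--Amp\`ere density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a theorem of Beurling--Malliavin type for Gaussian Gabor systems in $L^2(\R^d)$, for every $d$. To an arbitrary relatively separated set in the phase space we attach a density defined through the complex Monge--Amp\`ere operator. After almost every arbitrarily small perturbation of the set, the Gabor system is complete if this density is larger than $1$, and it is minimal and incomplete if this density is smaller than $1$. No regularity of distribution is assumed. For radially distributed sets we compute the density and obtain the sharp bound $e^d$ for the upper density of such minimal systems. For general sets and $d\ge2$, the usual densities obey no bounds at all.
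\end{abstract}

\maketitle

\section{Introduction}

Fix $d\ge1$. For $\lambda=t+i\omega\in\C^d$, the corresponding time-frequency shift of the Gaussian is
$$
\varphi_\lambda(x)=2^{d/4}e^{2\pi i\omega\cdot x}e^{-\pi|x-t|^2},\qquad x\in\R^d.
$$
A set $\Lambda\subset\C^d$ generates the Gabor system $\mathcal G_\Lambda=\{\varphi_\lambda:\lambda\in\Lambda\}$. We ask which sets give complete systems in $L^2(\R^d)$, and which give minimal ones. Let $m$ be Lebesgue measure, let $B(z,r)$ be the open ball, $B_r=B(0,r)$, and set $n_\Lambda(r)=\card(\Lambda\cap B_r)$,
$$
\mathcal D_+(\Lambda)=\limsup_{r\to\infty}\frac{n_\Lambda(r)}{m(B_r)},\qquad
\mathcal D_-(\Lambda)=\liminf_{r\to\infty}\frac{n_\Lambda(r)}{m(B_r)}.
$$

For $d=1$, the frames $\mathcal G_\Lambda$ are described by the Beurling density \cite{L,S,SW}, whereas completeness depends on the shape of $\Lambda$ in a more delicate way. Ascensi, Lyubarskii, and Seip \cite{ALS} found a complete and minimal system of density $2/\pi$ and treated regularly distributed sets. Belov, Borichev, and Kuznetsov \cite{BBK} considered arbitrary sets and proved that $\mathcal D_+(\Lambda)\ge1/(3\pi)$ for complete systems and $\mathcal D_+(\Lambda)\le e$ for minimal ones. Random sets were studied in \cite{CLP}, and the problem of a geometric description is raised in \cite{MW}. The one-dimensional theory rests on a single principle: the zeros of an entire function $F$ form the Riesz measure of $\log|F|$, and, conversely, subharmonic functions can be approximated by such logarithms. This turns completeness into a problem of potential theory, see the works of Khabibullin \cite{Kh} and Azarin \cite{Az}.

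For $d\ge2$ this principle is lost, because a discrete set is not a divisor. The growth of entire functions does not control the number of their isolated common zeros \cite{CS}. Nor can any density decide completeness: a product of planar lattices, one of which has density less than $1$, gives an incomplete system, however dense the other factors are. Necessary density conditions for frames and Riesz sequences were obtained by Lindholm \cite{Li}, and sufficient conditions for lattices in \cite{GL,LW}. In particular, Luef and Wang \cite{LW} proved that almost every lattice of density larger than $d^d/d!$ generates a frame.

In this paper we show that the principle is restored, in every dimension and with the exact constant, by an arbitrarily small random perturbation of the set. The Laplacian has to be replaced by the complex Monge--Amp\`ere operator. This leads to a density $\DMA$ which separates complete systems from minimal ones (Theorem~\ref{th1}), as the Beurling--Malliavin density \cite{BM} does for exponentials on an interval. The result applies to every relatively separated set, however irregular. The example above shows that the perturbation cannot be omitted. As in \cite{BM}, the critical case $\DMA=1$ is not decided; in particular, we do not address the question from \cite{BBK} about the smallest upper density of a complete and minimal system for $d=1$.

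Next we compare $\DMA$ with $\mathcal D_\pm$ (Theorem~\ref{th2}). For radially distributed sets we get a multidimensional Jensen formula, which extends to all $d$ the inequality between $\mathcal D_+$ and $\mathcal D_-$ found in \cite{BBK}. Without radial symmetry, neither of the two bounds from \cite{BBK} has an analogue for $d\ge2$, even for perturbed sets.

The proof has two probabilistic ingredients: one can interpolate at most points of the set (Lemma~\ref{le5}), and every subset of small density lies in the zero set of a function of small type (Lemma~\ref{le6}). Several ideas are borrowed. Limit sets are due to Azarin \cite{Az} and, in several variables, to Sigurdsson \cite{Si}, whose regularization we use. Local functions are corrected by the $\bar\partial$-method as in \cite{BO}. The link between interpolation determinants and the Monge--Amp\`ere operator comes from \cite{BBW} and from Berman's probabilistic approach to K\"ahler--Einstein metrics \cite{Be}. We also use Lindeberg's replacement method, the submodularity of $\log\det$, and an auxiliary function in the style of transcendence theory.

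\subsection{The Fock space}
Set $\Phi(z)=\frac\pi2|z|^2$. The Bargmann transform is a unitary map of $L^2(\R^d)$ onto
$$
\mathcal F=\Bigl\{F\in\Hol(\C^d):\|F\|^2=\int_{\C^d}|F|^2e^{-2\Phi}\,dm<\infty\Bigr\},
$$
see \cite[Section 3.4]{Gr}. It sends $\varphi_\lambda$ to a multiple of $k_{\bar\lambda}$, where $k_\lambda(z)=e^{\pi\langle z,\lambda\rangle}$ is the reproducing kernel. Since $\mathcal F$ is invariant under $F(z)\mapsto\overline{F(\bar z)}$, the system $\mathcal G_\Lambda$ is complete exactly when no nonzero $F\in\mathcal F$ vanishes on $\Lambda$. It is minimal exactly when for each $\lambda\in\Lambda$ some $F\in\mathcal F$ vanishes on $\Lambda\setminus\{\lambda\}$ but not at $\lambda$. For an entire function $F\not\equiv0$ put
$$
\type F=\limsup_{z\to\infty}\frac{\log|F(z)|}{\Phi(z)}.
$$
If $F\in\mathcal F$, then $|F|\le\|F\|e^\Phi$, and hence $\type F\le1$. If $\type F<1$, then $F\in\mathcal F$.

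\subsection{The Monge--Amp\`ere density}
Let $A\subset\C^d$ be relatively separated, that is, $\sup_z\card(A\cap B(z,1))<\infty$. Consider the measures
$$
\nu_R=R^{-2d}\sum_{a\in A}\delta_{a/R}.
$$
Every sequence $R_n\to\infty$ has a subsequence along which they converge vaguely. The limit is of the form $\mu\,dm$, where $\mu$ is bounded by a constant depending only on $A$. We call such $\mu$ a \emph{limit density} of $A$. Together with $\mu$, all its dilates $\mu(t\,\cdot)$ are limit densities.

For a smooth real function $v$ define the Hermitian matrix $\LL v$ and the Monge--Amp\`ere operator $M$ by
$$
\langle\LL v(z)w,w\rangle=\frac2\pi\sum_{j,k}\partial_j\bar\partial_kv(z)w_j\bar w_k,\qquad Mv=\det\LL v.
$$
Thus $M\Phi=1$. If $v\not\equiv-\infty$ is plurisubharmonic (psh), then the derivatives $\partial_j\bar\partial_kv$ are measures, and we define $\LL v$ and $Mv$ almost everywhere using the densities of their absolutely continuous parts. Set
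\begin{gather*}
\sigma(\mu)=\inf\bigl\{\sigma:\text{there is a psh }v\text{ on }\C^d,\ v(0)=0,\ v\le\sigma\Phi,\ Mv\ge\mu\text{ a.e.}\bigr\},\\
\DMA(A)=\sup\bigl\{\sigma(\mu)^d:\mu\text{ is a limit density of }A\bigr\}.
\end{gather*}
This number is finite because $\sigma(\mu)^d\le\|\mu\|_\infty$. For a lattice it is the usual density, see Theorem~\ref{th2}\,(a).

\section{Main results}

Throughout, $A\subset\C^d$ is an arbitrary relatively separated set, $\delta>0$ is arbitrary, and
$$
\Lambda=\{\lambda_a:a\in A\},
$$
where the points $\lambda_a$ are independent and $\lambda_a$ is uniformly distributed in $B(a,\delta)$. The sets $A$ and $\Lambda$ have the same limit densities, and hence the same $\mathcal D_\pm$ and $\DMA$.

\begin{theorem}\label{th1}
\begin{itemize}
\item[(a)] If $\DMA(A)>1$, then almost surely $\mathcal G_\Lambda$ is complete in $L^2(\R^d)$ and remains complete after the removal of any finite subset.
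\item[(b)] If $\DMA(A)<1$, then almost surely $\mathcal G_\Lambda$ is minimal and is not complete in $L^2(\R^d)$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{th2}
\begin{itemize}
\item[(a)] If all limit densities of $A$ are radial, then
$$
\DMA(A)^{1/d}=\limsup_{R\to\infty}\frac{2}{\pi R^2}\int_1^R\bigl(d!\,n_A(r)\bigr)^{1/d}\,\frac{dr}r.
$$
If, in addition, $\DMA(A)\le1<\mathcal D_+(A)$, then
$$
\mathcal D_-(A)^{1/d}\le\mathcal D_+(A)^{1/d}\log\frac{e}{\mathcal D_+(A)^{1/d}}.
$$
In particular, $\mathcal D_+(A)\le e^d$, and the constant $e^d$ cannot be lowered.
\item[(b)] Let $d\ge2$ and $\eps>0$. There are separated sets $A_1,A_2\subset\C^d$ such that
$$
\mathcal D_+(A_1)\le\eps,\quad\DMA(A_1)>1,\qquad
\mathcal D_-(A_2)\ge1/\eps,\quad\DMA(A_2)<1.
$$
\end{itemize}
\end{theorem}

Thus, for $d\ge2$, a set of arbitrarily small density may give complete systems after almost every perturbation, and a set of arbitrarily large density may give minimal ones.

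Theorem~\ref{th1} is a consequence of the following statement about entire functions. We write $u_R(z)=R^{-2}u(Rz)$.

\begin{theorem}\label{th3}
Almost surely, the set $\Lambda$ has the following two properties.
\begin{itemize}
\item[(a)] Let $F\not\equiv0$ be an entire function vanishing on $\Lambda$. If $R_n\to\infty$, $\nu_{R_n}\to\mu\,dm$, and $(\log|F|)_{R_n}$ converges in $L^1_\loc$ to a psh function $v$, then $Mv\ge\mu$ a.e. Consequently, $\type F\ge\DMA(A)^{1/d}$.
\item[(b)] For every $\eps>0$ there is an entire function $F\not\equiv0$ which vanishes on $\Lambda$ and satisfies $\type F\le\DMA(A)^{1/d}+\eps$.
\end{itemize}
\end{theorem}

\section{Proofs}

We use the following known facts.

\begin{itemize}
\item[(P1)] A sequence of psh functions on $\C^d$, locally uniformly bounded from above, either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_\loc$ to a psh function. If $v_n\to v$ in $L^1_\loc$, then $\limsup_n\max_K(v_n-h)\le\max_K(v-h)$ for compact $K$ and continuous $h$ (Hartogs' lemma), see \cite[Section 3.2]{H2}.

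\item[(P2)] The function $\det^{1/d}$ is concave and increasing on nonnegative Hermitian matrices. Therefore, the inequality $Mv\ge\mu$ is preserved under averaging of psh functions $v$. The standard mollifications of a psh function satisfy $v*\eta_r\ge v$, and $M(v*\eta_r)\to Mv$ a.e.\ as $r\to0$, by Lebesgue's differentiation theorem.

\item[(P3)] If $v$ is psh, then for almost every $x$ there is a holomorphic polynomial $Q$ such that
$$
r^{-2}\bigl(v(x+ry)-\Re Q(ry)\bigr)\to\frac\pi2\langle\LL v(x)y,y\rangle\quad\text{in }L^1_\loc,\quad r\to0.
$$
Indeed, a function whose Laplacian is a measure has a second order Taylor expansion in the $L^1$ sense almost everywhere \cite{ABC}. Its Hermitian part is identified by differentiating the measures $\partial_j\bar\partial_kv$.

\item[(P4)] Let $V$ be a ball or a polydisc, and let $p$ be a polynomial of degree at most $n$, $n\ge1$, with $\sup_V|p|\ge1$. Then
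$$
m\{z\in V:|p(z)|<e^{-b}\}\le8d\,m(V)e^{-b/n},\qquad b>0.
$$
This is the Remez type inequality of \cite{BG} applied to $|p|^2$. In particular, the mean of $\log|p|$ over $V$ is at least $-C_0n$, where $C_0=C_0(d)$.
\end{itemize}

We begin with four short lemmas. In the first one, the limit $v$ is taken to be psh.

\begin{lemma}\label{le1}
Let $v_n$ be psh on $\C^d$, $v_n\to v$ in $L^1_\loc$, and $Mv_n\ge\mu_n\ge0$, where $\mu_n\to\mu$ weak-$*$ in $L^\infty$. Then $Mv\ge\mu$ a.e.
\end{lemma}

\begin{proof}
By (P2), we may replace $v_n$ by a sufficiently fine mollification $\tilde v_n$, and $\mu_n$ by $\min(\mu_n,M\tilde v_n)$, without changing the limits. So we assume that $v_n$ are smooth. Let $x$ be a Lebesgue point of $\mu$ at which (P3) holds, let $H=\LL v(x)$ and $\eps>0$, and put
$$
q(x+y)=\Re Q(y)+\frac\pi2\bigl(\langle Hy,y\rangle+\eps|y|^2-\eps r^2\bigr),\qquad
E_n=\{v_n>q\}\cap B(x,2r).
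$$
By (P3) and (P1), if $r$ is small and then $n$ is large, we have $v_n<q$ on $\partial B(x,2r)$. Moreover, $\limsup_nm\bigl(E_n\triangle B(x,r)\bigr)=o(r^{2d})$ as $r\to0$. The comparison principle \cite[Theorem 4.1]{BT} gives
$$
\int_{E_n}\mu_n\,dm\le\int_{E_n}Mv_n\,dm\le\int_{E_n}Mq\,dm=\det(H+\eps I)\,m(E_n).
$$
Letting $n\to\infty$, $r\to0$, and $\eps\to0$, in this order, we get $\mu(x)\le\det H$.
\end{proof}

\begin{lemma}\label{le2}
Let $\Omega$ be a ball or $\C^d$, and let $\Psi\in C^2(\Omega)$ satisfy $\LL\Psi\ge c_1I$ and $|\nabla^2\Psi|\le c_2$, where $c_1>0$. Let $B(\lambda,L)\subset\Omega$, $L\ge4$, and let $f$ be holomorphic in $B(\lambda,L)$ and zero outside this ball. Suppose that $|f|\le\eta e^\Psi$ outside $B(\lambda,L/2)$. Then there is $F\in\Hol(\Omega)$ such that
$$
\|(F-f)e^{-\Psi}\|_{L^2(\Omega)}\le CL^d\eta,\qquad|F(z)-f(z)|e^{-\Psi(z)}\le CL^d\eta
$$
whenever $B(z,1)\subset\Omega$. Here $C=C(d,c_1,c_2)$.
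\end{lemma}

\begin{proof}
Take a smooth cutoff $\chi$ supported in $B(\lambda,L)$ and equal to $1$ on $B(\lambda,L/2)$, with bounded gradient. By H\"ormander's theorem \cite[Lemma 4.4.1]{H1}, the equation $\bar\partial h=f\bar\partial\chi$ has a solution with $\|he^{-\Psi}\|_2\le C\|f\bar\partial\chi\,e^{-\Psi}\|_2$. The function $F=\chi f-h$ satisfies the first estimate. On $B(z,1)$ the weight $\Psi$ differs from an affine function by a bounded amount, so that
\begin{equation}\label{mean}
|G(z)|e^{-\Psi(z)}\le C\|Ge^{-\Psi}\|_{L^2(B(z,1))},\qquad G\in\Hol(B(z,1)).
\end{equation}
To get the second estimate, apply \eqref{mean} to $F-f$ if $|z-\lambda|\le3L/4$, and to $F$ otherwise.
\end{proof}

\begin{lemma}\label{le3}
Let $\{e_z\}_{z\in Z}$ be a finite family in a Hilbert space, $\|e_z\|^2\le K$, and let $\tau>0$. For $Y\subset Z$ let $\Gamma(Y)$ be the Gram determinant of $\{e_y\}_{y\in Y}$, with $\Gamma(\emptyset)=1$. Let $W$ be the maximum of $\tau^{\card Y}\Gamma(Y)$, attained at $Y$. Then $(K\tau)^{\card Y}\ge W$, and $\{e_y\}_{y\in Y}$ has a biorthogonal family with norms at most $\sqrt\tau$.
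\end{lemma}

\begin{proof}
The first claim follows from Hadamard's inequality. The squared distance from $e_y$ to the span of the other vectors indexed by $Y$ is $\Gamma(Y)/\Gamma(Y\setminus\{y\})$. By maximality, it is at least $1/\tau$.
\end{proof}

\begin{lemma}\label{le4}
Let $\Pi$ be the Poisson process of constant intensity $t<1$ in $\C^d$. Almost surely, there is $G\in\mathcal F$ vanishing on $\Pi$ with $G(0)=1$.
\end{lemma}

\begin{proof}
Let $\kappa_Z(z)$ be the squared distance from the unit vector $e^{-\Phi(z)}k_z$ to the span of $\{k_w\}_{w\in Z}$. It decreases as $Z$ grows, and $\kappa_{Z+w}(z+w)=\kappa_Z(z)$ because time-frequency shifts are unitary. If $\{F_j\}$ is an orthonormal basis of the span, then $1-\kappa_Z=\sum|F_j|^2e^{-2\Phi}$. Hence $\int(1-\kappa_Z)\,dm\le\card Z$. Take $Z=\Pi\cap B_R$, which contains $\Pi\cap B(z,L)$ for $z\in B_{R-L}$. We obtain
$$
m(B_{R-L})\bigl(1-\E\kappa_{\Pi\cap B_L}(0)\bigr)\le t\,m(B_R).
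$$
Letting $R\to\infty$ and then $L\to\infty$, we get $\E\kappa_\Pi(0)\ge1-t$. Thus, the translation invariant event that a nonzero function in $\mathcal F$ vanishes on $\Pi$ has positive probability. By ergodicity, it has probability $1$. On this event $\kappa_\Pi>0$ a.e., so by stationarity $\kappa_\Pi(0)>0$ almost surely.
\end{proof}

The next lemma is used in both parts of Theorem~\ref{th3}.

\begin{lemma}\label{le5}
Almost surely, the following holds. Let $R_n\to\infty$ be integers with $\nu_{R_n}\to\mu\,dm$, let $\psi$ be a smooth psh function on $\C^d$, let $U$ be an open subset of a ball $B$, and let $s>0$. Then for all large $R=R_n$ there are a set $Y\subset\Lambda\cap RU$ and functions $P_y\in\Hol(RB)$, $y\in Y$, such that $P_y(y)=1$, $P_y=0$ on $Y\setminus\{y\}$, and
\begin{gather*}
\card Y\ge R^{2d}\Bigl(\int_U\min(\mu,M\psi)\,dm-s\Bigr),\\
\log|P_y(z)|\le R^2\bigl(\psi(z/R)-\psi(y/R)+s\bigr),\qquad z\in RB.
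\end{gather*}
\end{lemma}

\begin{proof}
Since $s$ is arbitrary, we may enlarge $B$, shrink $U$ slightly, and replace $\psi$ by a $C^2$-approximation of $\psi+\eps\Phi$ with small $\eps$. So we assume that $B=B_r$ with integer $r$, that $U$ is a finite union of rational cubes, and that $\psi$ is a real polynomial with rational coefficients such that $\LL\psi>0$ on $\overline{B_{r+2}}$. There are countably many such data. Let $\gamma\in(0,s)$ be a small rational number, to be chosen below, and let $\tau=e^{\gamma R^2}$.

Put $\Psi(z)=R^2\psi(z/R)$ and consider the Hilbert space of $F\in\Hol(RB_{r+2})$ with finite norm $\|F\|_\Psi=\|Fe^{-\Psi}\|_2$. For $z\in RB_{r+1}$ define $e_z$ by $\langle F,e_z\rangle=F(z)e^{-\Psi(z)}$. By \eqref{mean}, $\|e_z\|\le C$. For a locally finite $Z$ set
$$
S_Z=\sum_{w\in Z\cap RU}\langle\,\cdot\,,e_w\rangle e_w,\qquad
\mathcal E(Z)=\log\det(I+\tau S_Z).
$$
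Adding a point $z\in RU$ to $Z$ increases $\mathcal E(Z)$ by
\begin{equation}\label{incr}
\begin{split}
D(z,Z)&=\log\bigl(1+\tau\langle(I+\tau S_Z)^{-1}e_z,e_z\rangle\bigr)\\
&=\log\Bigl(1+\tau\sup_{F\ne0}\frac{|\langle F,e_z\rangle|^2}{\|F\|_\Psi^2+\tau\sum_{w\in Z\cap RU}|\langle F,e_w\rangle|^2}\Bigr).
\end{split}
\end{equation}
This formula defines $D(z,Z)$ for all $z\in RB_{r+1}$, and it shows that
\begin{itemize}
\item[(i)] $0\le D(z,Z)\le\gamma R^2+C$;
\item[(ii)] $D(z,Z)$ decreases as $Z$ grows;
\item[(iii)] $D(\cdot,Z)+2\Psi$ is psh.
\end{itemize}
Indeed, the function in (iii) is $\log(e^{2\Psi(z)}+\tau K(z,z))$, where $K$ is the reproducing kernel for the norm appearing in the denominator in \eqref{incr}.

\emph{Step 1. Concentration.} The variable $\mathcal E(\Lambda)$ depends on $O(R^{2d})$ independent points, and by (i) each of them can change it by $O(R^2)$. By the bounded differences inequality \cite{McD}, the probability that $|\mathcal E(\Lambda)-\E\mathcal E(\Lambda)|>R^{2d+3/2}$ is at most $2e^{-cR}$. Therefore, almost surely, for all our data and all rational $\gamma$,
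\begin{equation}\label{conc}
\mathcal E(\Lambda)=\E\mathcal E(\Lambda)+o(R^{2d+2}),\qquad R\to\infty,\ R\in\mathbb N.
\end{equation}
This is the event on which the lemma holds. It remains to estimate the expectation along the sequence $R=R_n$.

\emph{Step 2. Comparison with a Poisson process.} For a bounded function $h\ge0$ on $U$, let $\Pi_h$ be the Poisson process in $RU$ of intensity $h(z/R)$. Let $\rho$ be the sum of the densities of all $\lambda_a$. This function is bounded, and $\rho(R_n\cdot)\to\mu$ weak-$*$.

Fix $a$ and $Z$. By (ii), the expected value of $\mathcal E$ on the union of $Z$ and $k$ independent copies of $\lambda_a$ is a concave function of $k$. By Jensen's inequality, it does not increase if $k=1$ is replaced by a Poisson variable of mean $1$. Making this replacement successively for all $a$ such that $B(a,\delta)$ meets $RU$, we get
\begin{equation}\label{poi}
\E\mathcal E(\Lambda)\ge\E\mathcal E(\Pi_{\rho(R\,\cdot)}).
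\end{equation}

\emph{Step 3. Passing to the limit density.} Let $h_\theta=(1-\theta)h_0+\theta h_1$. The differentiation formula for Poisson processes \cite[Chapter 19]{LP} says that
\begin{equation}\label{russo}
\E\mathcal E(\Pi_{h_1})-\E\mathcal E(\Pi_{h_0})
=R^{2d}\int_0^1\!\!\int_U\E D(Rx,\Pi_{h_\theta})\,(h_1-h_0)(x)\,dm(x)\,d\theta.
\end{equation}
By (i) and (iii), the functions $R^{-2}D(R\,\cdot,Z)+2\psi$ are psh and bounded on $B_{r+1}$, uniformly in $R$ and $Z$. So they form a relatively compact subset of $L^1(U)$. Weak-$*$ convergence is uniform on such subsets, and hence
\begin{equation}\label{hom}
\E\mathcal E(\Pi_{\rho(R\,\cdot)})=\E\mathcal E(\Pi_\mu)+o(R^{2d+2}).
\end{equation}
Fix $t<1$ close to $1$ and let $h=\min(\mu,tM\psi)$. By (i), (ii), and \eqref{russo},
\begin{equation}\label{low}
\E\mathcal E(\Pi_\mu)\ge\E\mathcal E(\Pi_h)\ge R^{2d}\int_U\E D(Rx,\Pi_h)\,h(x)\,dm(x).
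\end{equation}

\emph{Step 4. The local model.} Choose $b,t'\in(0,1)$ with $t<t'b^d$, and let $T_x=(b\LL\psi(x))^{1/2}$. By Taylor's formula, there are $c>0$, $\theta\in(0,1)$, and holomorphic polynomials $Q_x$ with $Q_x(0)=\psi(x)$ such that for $x\in B$ and $|y|\le\theta$,
$$
tM\psi(x+y)\le t'|\det T_x|^2,\qquad
\psi(x+y)\ge\Re Q_x(y)+\Phi(T_xy)+c|y|^2.
$$
Fix $x\in U$. The image of $\Pi_h\cap B(Rx,\theta R)$ under $z\mapsto T_x(z-Rx)$ is a Poisson process of intensity at most $t'$, so it is a part of a process of constant intensity $t'$. By Lemma~\ref{le4}, with probability $1-o(1)$ there is $G\in\mathcal F$ vanishing on this image, with $G(0)=1$ and $\|G\|\le R$. With probability $1-o(1)$ we also have $\card\Pi_h\le R^{2d+1}$. On $B(Rx,\theta R)$ consider
$$
f(z)=G\bigl(T_x(z-Rx)\bigr)\exp\bigl(R^2Q_x(z/R-x)\bigr).
$$
This function vanishes at the points of $\Pi_h$, $f(Rx)=e^{\Psi(Rx)}$, and $|f(z)|e^{-\Psi(z)}\le Re^{-c|z-Rx|^2}$. For large $R$, Lemma~\ref{le2} gives $F$ with
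$$
\|F\|_\Psi\le CR,\qquad|\langle F,e_{Rx}\rangle|\ge\tfrac12,\qquad
|\langle F,e_w\rangle|\le e^{-c\theta^2R^2/5},\quad w\in\Pi_h.
$$
Now choose $\gamma\le c\theta^2/5$. By \eqref{incr}, $D(Rx,\Pi_h)\ge\gamma R^2-O(\log R)$ with probability $1-o(1)$. Together with \eqref{conc}, \eqref{poi}, \eqref{hom}, \eqref{low}, and Fatou's lemma, this gives
$$
\mathcal E(\Lambda)\ge\gamma R^{2d+2}\Bigl(\int_Uh\,dm-o(1)\Bigr).
$$

\emph{Step 5. Choice of $Y$.} Let $Z=\Lambda\cap RU$. We have $\exp\mathcal E(\Lambda)=\sum_{Y\subset Z}\tau^{\card Y}\Gamma(Y)$. Hence the set $Y$ from Lemma~\ref{le3} satisfies
$$
(\gamma R^2+C)\card Y\ge\mathcal E(\Lambda)-\card Z\cdot\log2.
$$
Since $\card Z=O(R^{2d})$ and $h\ge t\min(\mu,M\psi)$, we get the required bound on $\card Y$ if $t$ is close enough to $1$. If $\{F_y\}$ is the biorthogonal family, then the functions $P_y=e^{-\Psi(y)}F_y$ have the required values on $Y$, and $|P_y|\le C\sqrt\tau\,e^{\Psi-\Psi(y)}$ on $RB$.
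\end{proof}

The points left out by Lemma~\ref{le5} depend on the realization of $\Lambda$. We therefore need a statement about all sparse subsets of $\Lambda$ at once.

\begin{lemma}\label{le6}
There is $C=C(d,A,\delta)$ such that almost surely, for every $E\subset\Lambda$ and every $\eps>\mathcal D_+(E)$, some entire function $F\not\equiv0$ with $\type F\le C\eps^{1/(2d)}$ vanishes on $E$.
\end{lemma}

\begin{proof}
Let $R$ be a large power of $2$, let $A_R=\{a\in A:R\le|a|<2R\}$, and let $N=CR^{2d}\ge\card A_R$. For $a\in A_R$ put $x_a=\lambda_a/(3R)$, so that $1/4\le|x_a|<1$. Fix $J\subset A_R$ of cardinality $S\ge1$ and set
$$
n=\lceil S^{1/d}\rceil,\qquad b=\lceil C_1(SN)^{1/(2d)}\rceil,
$$
where $C_1\ge2d$ is a large constant. Then $b/n\ge\frac12C_1(N/S)^{1/(2d)}\ge d$, and $S\le n^d\le e^b$. Consider the space of polynomials of degree less than $n$ in each variable, in which the monomials are orthonormal. The evaluation vectors $e_x$ satisfy $\|e_x\|^2\le e^b$ in the unit polydisc.

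We reveal $\lceil S/2\rceil$ of the points $x_a$, $a\in J$, one at a time, and accept some of them. Before each step, take a polynomial $p$ of norm $1$ vanishing at the points accepted so far. Let $\omega$ be the part of the unit polydisc where $|p|<e^{-b}$. The sum of the densities of all $\lambda_a$ is bounded, so by (P4) the probabilities that the unrevealed points fall into $\omega$ add up to at most $CNe^{-b/(dn)}$. There are at least $S/2$ such points. Thus, for one of them this probability is at most
$$
2C\,\frac NS\,e^{-b/(dn)}\le\Bigl(\frac S{eN}\Bigr)^{20},
$$
if $C_1$ is large enough. We reveal this point, and accept it if it lies outside $\omega$. Its evaluation vector is then at distance at least $e^{-b}$ from the span of those accepted earlier.

The probability that fewer than $S/4$ points are accepted is at most $2^S(S/(eN))^{5S}$. There are at most $(eN/S)^S$ sets $J$ of cardinality $S$. So the probability that this happens for some $J\subset A_R$ is at most
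$$
\sum_{1\le S\le N}\Bigl(\frac S{eN}\Bigr)^{3S}=O(1/N).
$$
By the Borel--Cantelli lemma, almost surely, for all large $R$, every nonempty $J\subset A_R$ contains a subset $Y_0$ with $\card Y_0\ge S/4$ and $\Gamma(Y_0)\ge e^{-2b\card Y_0}$. The rest of the proof is deterministic.

Apply Lemma~\ref{le3} with $\tau=e^{3b}$ and $K=e^b$. Since $W\ge e^{bS/4}$, we get a set $Y$ of at least $S/16$ of the points $x_a$, $a\in J$, and Lagrange polynomials $p_y$ for $Y$ with $|p_y(x)|\le e^{2b}\max(1,|x|)^b$. The polynomial
$$
q(x)=1-\sum_{y\in Y}\Bigl(\frac{\langle x,y\rangle}{|y|^2}\Bigr)^bp_y(x)
$$
vanishes on $Y$, and $|q(x)-1|\le(C_2|x|)^b\max(1,|x|)^b$ with $C_2=4e^3$. Hence
\begin{equation}\label{factor}
\log\bigl(1+|q(x)-1|\bigr)\le C_2|x|+2b\log^+(C_2|x|).
\end{equation}

Now let $J=\{a\in A_R:\lambda_a\in E\}$, so that $S\le C\eps R^{2d}$ for large $R$. Construct $q$, remove the indices of $Y$ from $J$, and repeat until nothing is left. The cardinalities decrease geometrically. Therefore, we obtain $O(\log R)$ polynomials, and the sum of the corresponding numbers $b$ is at most $C\eps^{1/(2d)}R^2$. Let $F$ be the product of the functions $q(z/(3R))$ over all these polynomials and all large dyadic $R$. By \eqref{factor}, the product converges locally uniformly, $F(0)=1$, and
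$$
\log|F(z)|\le O(|z|)+C\eps^{1/(2d)}\sum_RR^2\log^+\frac{C_2|z|}{R}\le O(|z|)+C\eps^{1/(2d)}|z|^2.
$$
A polynomial factor takes care of the finitely many remaining points of $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
We fix a realization of $\Lambda$ for which the conclusions of Lemmas~\ref{le5} and~\ref{le6} hold.

Part (a). Replacing $R_n$ by their integer parts does not change the limits, so we assume that $R_n$ are integers. Suppose that $Mv(x)<\mu(x)$ at a Lebesgue point $x$ of $\mu$ at which (P3) holds. Choose an invertible matrix $T$ and $b\in(0,1)$ such that
$$
\LL v(x)\le b\,T^*T,\qquad|\det T|^2<\mu(x).
$$
Next choose $\theta\in(0,1)$, $\gamma>0$, and $\ell\in(1,2)$, in this order, so that
$$
\frac\pi2\theta^2+\gamma\Bigl(C_0+\log\frac2\theta\Bigr)<\frac\pi4(1-b),\qquad(\pi\ell^2)^d<\pi^d+\gamma^d.
$$
Set $c_0=\pi\ell^2\bigl(\log\ell-(1-\ell^{-2})/2\bigr)>0$, and take $\eps>0$ such that
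\begin{equation}\label{eps}
\eps<c_0,\qquad2\eps<\frac\pi4(1-b),\qquad(\pi\ell^2)^d<(1-\eps)\pi^d+\gamma^d.
\end{equation}

Let $r>0$, $R=R_n$, and $L=rR$. We pass to the variable $w=T(z-Rx)$ and set
$$
G(w)=F(z)\exp\bigl(-R^2Q(z/R-x)\bigr),
$$
where $Q$ is from (P3). As $n\to\infty$ and then $r\to0$, the functions $(\log|G|)_L$ converge in $L^1_\loc$ to a Hermitian form lying between $0$ and $b\Phi$. So, by (P1), we can fix a small $r$ such that for all large $n$,
\begin{equation}\label{G}
\log|G|\le b\Phi+\eps L^2\ \text{ on }B_{2L},\qquad
\frac1{m(B_{\theta L})}\int_{B_{\theta L}}\log|G|\,dm\ge-\eps L^2.
\end{equation}
Let $\psi=\Phi(T(\cdot-x))$ and $U=x+T^{-1}B_r$. Since $x$ is a Lebesgue point, we may also assume that $\int_U\min(\mu,M\psi)\,dm>(1-\eps)m(B_r)$. Lemma~\ref{le5}, with small $s$ and written in the variable $w$, gives a set $Y\subset B_L$ of zeros of $G$ and Lagrange functions $P_y$ for $Y$ such that
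\begin{equation}\label{Y}
\card Y\ge(1-\eps)\frac{(\pi L^2)^d}{d!},\qquad
\log|P_y|\le\Phi-\Phi(y)+\eps L^2\ \text{ on }B_{2L}.
\end{equation}

We claim that every polynomial $q$ of degree at most $\gamma L^2$ satisfies
\begin{equation}\label{inside}
\max_{|w|=\ell L}|Gq|e^{-\Phi}\le\sup_{B_L}|Gq|e^{-\Phi}.
\end{equation}
Indeed, let $\sup_{B_{\theta L}}|q|=1$. Then $|q|\le(2/\theta)^{\gamma L^2}$ on $B_{2L}$. By \eqref{G}, the logarithm of the left-hand side is at most $\bigl(-\frac\pi2(1-b)+\eps+\gamma\log\frac2\theta\bigr)L^2$. By \eqref{G} and (P4), the mean of $\log|Gq|-\Phi$ over $B_{\theta L}$ is at least $-(\eps+C_0\gamma+\frac\pi2\theta^2)L^2$. Our choice of constants gives \eqref{inside}.

Consider the functions
$$
h=Gq+\sum_{y\in Y}c_yP_y,\qquad\deg q\le\gamma L^2.
$$
Here $c_y=h(y)$, so $h$ determines $(c_y)$ and $q$. Thus these functions form a space of dimension at least $\bigl((1-\eps)\pi^d+\gamma^d\bigr)L^{2d}/d!$. Vanishing at the origin to order at least $\pi\ell^2L^2$ amounts to $(1+o(1))(\pi\ell^2L^2)^d/d!$ linear conditions. By \eqref{eps}, for large $n$ some $h\not\equiv0$ satisfies them. Normalize it by $\max_{|w|=\ell L}|h|e^{-\Phi}=1$. For $w\in B_L$ and $t=|w|/(\ell L)$, the Schwarz lemma gives
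$$
\log|h(w)|-\Phi(w)\le\pi\ell^2L^2\Bigl(\log t+\frac{1-t^2}2\Bigr)\le-c_0L^2.
$$
Applying this at the points of $Y$ and using \eqref{Y}, we find that
$$
|h-Gq|e^{-\Phi}\le\card Y\cdot e^{(\eps-c_0)L^2}=o(1)\quad\text{on }B_{2L}.
$$
Therefore, the left-hand side of \eqref{inside} tends to $1$ and the right-hand side tends to $0$. This contradiction proves that $Mv\ge\mu$ a.e.

Now let $\type F<\infty$, let $F(z_0)\ne0$, and let $\mu$ be any limit density, $\nu_{R_n}\to\mu\,dm$. The functions $(\log|F|)_{R_n}$ are locally uniformly bounded from above, and their values at the points $z_0/R_n$ tend to $0$. By (P1), a subsequence converges to a psh function $v$ with $v\le(\type F)\Phi$ and $v(0)=0$. Since $Mv\ge\mu$, we get $\sigma(\mu)\le\type F$.

\smallskip
Part (b). Fix $\sigma>\DMA(A)^{1/d}$ and $\eps\in(0,1)$, and let $\beta=\eps/100$. We first glue the functions $v$ corresponding to different limit densities into one weight. Then we construct a function vanishing on most of $\Lambda$, and finally we apply Lemma~\ref{le6}.

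Let $\mathcal K$ be the set of psh functions $v$ on $\C^d$ with $v(0)=0$ and $v\le\sigma\Phi$. It is convex, invariant under $v\mapsto v_R$, and compact in $L^1_\loc$ by (P1). Let $g$ be a random complex $d\times d$ matrix with a smooth density which depends only on the Hilbert--Schmidt norm and is supported in $\{\|g\|\le\alpha\}$, where $0<\alpha\le\eps$. If $\zeta$ is the first column of $g$, then by unitary invariance
$$
Sv(z):=\E\,v(z+gz)=\E\,v(z+|z|\zeta).
$$
The first expression shows that $Sv$ is psh and that $Sv\to v$ in $L^1_\loc$ as $\alpha\to0$, uniformly on the compact set $\mathcal K$. The second one shows that $Sv$ is smooth outside the origin, that $S$ commutes with $v\mapsto v_R$, and that
\begin{equation}\label{S}
v\le Sv\le(1+\eps)^2\sigma\Phi,\qquad|\nabla^kSv(z)|\le C_\alpha|z|^{2-k},\quad k=0,1,2,
\end{equation}
for $v\in\mathcal K$. It also shows that $S$ turns convergence in $\mathcal K$ into locally uniform convergence. We fix $\alpha$ so small that
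\begin{equation}\label{small}
m\{z\in B_4:Sv(z)-v(z)>\beta\}\le\eps,\qquad v\in\mathcal K.
\end{equation}

By compactness, there are limit densities $\mu_j$ such that $\nu_{2^j}-\mu_j\,dm\to0$ vaguely as $j\to\infty$. Let $N$ be a large integer. For $j>N$ choose $w^{(j)}\in\mathcal K$ with $Mw^{(j)}\ge\mu_j(2^{-j}\,\cdot)$, and for $j\le N$ put $w^{(j)}=0$. Let $\chi_j(z)=\chi_0(2^{-j}z)$, $j\in\mathbb Z$, be a smooth partition of unity on $\C^d\setminus\{0\}$, with $\chi_0$ supported in $\{1/2<|z|<2\}$. Set
$$
u^{(j)}=\frac1N\sum_{i=0}^{N-1}w^{(j+i)}\in\mathcal K,\qquad
\Psi_0=\sum_j\chi_j\,Su^{(j)},\qquad\Psi=\Psi_0+2\eps\Phi.
$$
The function $\Psi_0$ vanishes near the origin. Since $u^{(j+1)}-u^{(j)}=(w^{(j+N)}-w^{(j)})/N$, we have
$$
\Psi_0=Su^{(j)}+\frac{\chi_{j+1}}N\bigl(Sw^{(j+N)}-Sw^{(j)}\bigr),\qquad2^j\le|z|\le2^{j+1}.
$$
By \eqref{S}, the second derivatives of $\Psi_0$ are bounded, $\LL\Psi_0\ge-(C/N)I$, and $|\Psi_0-Su^{(j)}|\le C(|i-j|+1)4^i/N$ for $2^i\le|z|\le2^{i+1}$, where $C$ does not depend on $N$. We fix $N$ so large that
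\begin{equation}\label{Psi}
\LL\Psi\ge\eps I,\qquad|\Psi_0-Su^{(j)}|\le\beta4^j\ \text{ on }B_{2^{j+2}}\text{ for all }j.
\end{equation}

\emph{Claim.} There is $C_3=C_3(d,A)$ with the following property. For all large $j$ and $R=2^j$, one can remove at most $C_3\eps R^{2d}$ points from $\Lambda\cap B_{4R}$ so that the remaining set $Y_j$ has Lagrange functions $P_y\in\Hol(B_{4R})$ satisfying
\begin{equation}\label{lagr}
\log|P_y|\le\Psi_0-\Psi_0(y)+7\beta R^2.
\end{equation}

It suffices to verify this along a subsequence of any given sequence $j\to\infty$. So we may assume that $\nu_R\to\mu\,dm$ and that $(w^{(j+i)})_R$ converge in $\mathcal K$ for $0\le i<N$. We have $M(w^{(j+i)})_R\ge\mu_{j+i}(2^{-i}\,\cdot)$, and the right-hand side tends weak-$*$ to $\mu$. By Lemma~\ref{le1} and (P2), the limit $v\in\mathcal K$ of $(u^{(j)})_R$ satisfies $Mv\ge\mu$. Since $v\le Sv$ and $Sv$ is continuous, a sufficiently fine mollification $\psi$ of $v$ satisfies
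$$
v\le\psi\le Sv+\beta\ \text{ on }\overline{B_4},\qquad\int_{B_4}(\mu-M\psi)^+\,dm\le\eps.
$$
Apply Lemma~\ref{le5} with $U=B=B_4$ and $s=\beta$. The set $Y$ misses at most $(\eps+\beta+o(1))R^{2d}$ points of $\Lambda\cap B_{4R}$. We also remove from $Y$ the points $y$ for which $y/R$ lies in the compact set $\overline{B_4}\cap\{Sv-\psi\ge2\beta\}$. By \eqref{small}, there are at most $(\eps\|\mu\|_\infty+o(1))R^{2d}$ of them. For the remaining points,
$$
\log|P_y(z)|\le R^2\bigl(Sv(z/R)-Sv(y/R)+4\beta\bigr),\qquad z\in B_{4R}.
$$
Since $(Su^{(j)})_R\to Sv$ uniformly on $B_4$, the Claim follows from \eqref{Psi}.

Let $R_0$ be large, and let $\Lambda'$ consist of those $\lambda\in\Lambda\setminus B_{R_0}$ which belong to $Y_j$ for all $j$ with $2^{j-1}\le|\lambda|<2^{j+2}$. Then $\mathcal D_+(\Lambda\setminus\Lambda')<C\eps$ with $C=C(d,A)$. Given $\lambda\in\Lambda'$, take $R=2^j$ with $R\le|\lambda|<2R$, and let $P_\lambda$ be its Lagrange function for $Y_j$. Set
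$$
f_\lambda(z)=P_\lambda(z)\exp\Bigl(\Psi_0(\lambda)+2\eps\bigl(\pi\langle z,\lambda\rangle-\Phi(\lambda)\bigr)\Bigr),\qquad z\in B(\lambda,R/2),
$$
and $f_\lambda=0$ elsewhere. Since $\Lambda'\cap B(\lambda,R/2)\subset Y_j$, the function $f_\lambda$ vanishes on $\Lambda'\setminus\{\lambda\}$. Furthermore, $f_\lambda(\lambda)=e^{\Psi(\lambda)}$, and by \eqref{lagr},
\begin{equation}\label{peak}
|f_\lambda(z)|e^{-\Psi(z)}\le\exp\bigl(7\beta R^2-\pi\eps|z-\lambda|^2\bigr).
\end{equation}
For $|z-\lambda|\ge R/4$, the right-hand side is at most $e^{-\eps R^2/10}$. If $R_0$ is large, Lemma~\ref{le2} gives entire functions $F_\lambda$ such that
$$
|F_\lambda-f_\lambda|\le\eta_\lambda e^\Psi\ \text{ on }\C^d,\qquad\sum_{\lambda\in\Lambda'}\eta_\lambda\le\frac12.
$$
Hence the matrix $\bigl(F_\lambda(\lambda')e^{-\Psi(\lambda')}\bigr)_{\lambda',\lambda}$ differs from the identity by an operator of norm at most $1/2$ on $\ell^\infty(\Lambda')$, and so it is invertible. Fix $\lambda_0\in\Lambda'$. There is a bounded sequence $(c_\lambda)$ such that
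$$
F=\sum_{\lambda\in\Lambda'}c_\lambda F_\lambda
$$
vanishes on $\Lambda'\setminus\{\lambda_0\}$ but not at $\lambda_0$. The series converges locally uniformly. If $f_\lambda(z)\ne0$, then $R\le2|z|$, so there are $O(|z|^{2d})$ such $\lambda$, and $7\beta R^2\le\eps\Phi(z)$ for them. By \eqref{S} and \eqref{peak},
$$
\type F\le(1+\eps)^2\sigma+3\eps.
$$
(If $\Lambda'$ is empty, take $F=1$.) Multiply $F$ by the function given by Lemma~\ref{le6} for the set of points of $\Lambda$ where $F\ne0$. The product vanishes on $\Lambda$, is not identically zero, and has type at most $(1+\eps)^2\sigma+3\eps+C\eps^{1/(2d)}$, with $C=C(d,A,\delta)$. Since $\sigma$ and $\eps$ are arbitrary, part (b) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Part (a). If a nonzero $F\in\mathcal F$ vanishes at all but finitely many points of $\Lambda$, then its product with a suitable nonzero polynomial vanishes on $\Lambda$ and has type at most $1$. This contradicts Theorem~\ref{th3}\,(a).

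Part (b). By Theorem~\ref{th3}\,(b), almost surely a nonzero function in $\mathcal F$ vanishes on $\Lambda$, so $\mathcal G_\Lambda$ is not complete. Fix $a\in A$. The common zeros of all functions in $\mathcal F$ vanishing at the points $\lambda_{a'}$, $a'\ne a$, almost surely form a set of measure zero. The point $\lambda_a$ is independent of this set and has a density, so almost surely it lies outside the set. Since $A$ is countable, $\mathcal G_\Lambda$ is almost surely minimal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Part (a). A radial psh function has the form $v(z)=h(\log|z|)$ with $h$ convex and nondecreasing. We have $Mv=\frac12(\pi|z|^2)^{-d}(h')^{d-1}h''$ a.e. Therefore,
\begin{equation}\label{rad}
d!\int_{B_r}Mv\,dm\le h'(\log r)^d\quad\text{for almost every }r.
\end{equation}
For a bounded radial $\mu\ge0$ set
$$
n_\mu(r)=\int_{B_r}\mu\,dm,\qquad V_\mu(r)=\int_0^r\bigl(d!\,n_\mu(t)\bigr)^{1/d}\,\frac{dt}t.
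$$
The function $v(z)=V_\mu(|z|)$ is psh, $v(0)=0$, and $Mv=\mu$. Conversely, let $v$ be psh with $v(0)=0$, $v\le\sigma\Phi$, and $Mv\ge\mu$. By (P2), its average over the unitary group has the same properties, and by \eqref{rad} this average is at least $V_\mu(|z|)$. Hence
$$
\sigma(\mu)=\sup_{r>0}\frac{2V_\mu(r)}{\pi r^2}.
$$
Since the set of limit densities is invariant under dilations, $\DMA(A)^{1/d}=\frac2\pi\sup_\mu V_\mu(1)$. If $\nu_{R_n}\to\mu\,dm$, then by dominated convergence
$$
R_n^{-2}\int_1^{R_n}\bigl(d!\,n_A(r)\bigr)^{1/d}\,\frac{dr}r\to V_\mu(1).
$$
This proves the formula.

The inequality now follows as in \cite{BBK}. Let $\alpha=\mathcal D_+(A)^{1/d}>1$ and $\beta=\mathcal D_-(A)^{1/d}$. Choose a limit density with $n_\mu(1)=\alpha^dm(B_1)$. Since $n_\mu(r)\ge\beta^dm(B_r)$ for all $r$, we have
$$
\beta+\alpha\log\alpha\le\frac2\pi V_\mu(\sqrt\alpha)\le\alpha.
$$
To see that $e^d$ is sharp, take $\alpha<e$ and $R_{j+1}/R_j\to\infty$. Let $A$ be the part of a lattice lying in the shells $R_j\le|z|\le(1+\eps)R_j$, the lattice being chosen so that the $j$th shell contains $(\alpha^d+o(1))m(B_{R_j})$ points. The nonzero limit densities are supported on single shells, so $\DMA(A)^{1/d}\le\sup_{r\ge1}2\alpha r^{-2}\log r=\alpha/e<1$. At the same time, $\mathcal D_+(A)\ge\alpha^d(1+\eps)^{-2d}$.

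\smallskip
Part (b). Let $\mu\ge0$ be bounded and almost everywhere continuous, with $\mu(2z)=\mu(z)$. Then there is a separated set whose limit densities are the dilates of $\mu$. Indeed, take a small $h>0$, keep each point $a\in h\mathbb Z^{2d}$ independently with probability $h^{2d}\mu(a)$, and apply the law of large numbers. So it suffices to construct suitable functions $\mu$.

To get $A_1$, let $\mu$ be constant on the cone $\{|z_1|<\eta|z|\}$ and zero elsewhere, with $\int_{B_1}\mu\,dm=\eps m(B_1)$. Suppose that there is a psh $v$ with $v(0)=0$, $v\le2\Phi$, and $Mv\ge\mu$. Averaging over the rotations $z\mapsto e^{i\theta}z$ preserves these properties and makes $v$ nonnegative. The Chern--Levine--Nirenberg inequality \cite[Chapter III, (3.11)]{De} says that
$$
\int_{B_1}\bigl|\log|z_1|\bigr|\,Mw\,dm\le C\sup_{B_2}|w|^d
$$
for smooth psh $w$. Applying it to mollifications of $v$ and using Fatou's lemma, we get $\eps\log(1/\eta)\le C(d)$. Thus $\sigma(\mu)\ge2$ if $\eta$ is small.

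To get $A_2$, take an integer $n\ge2$ and $\eta>0$, and set
\begin{gather*}
f(z)=\bigl(1-z_1^3,\,(z_2/\sqrt n)^n,\dots,(z_d/\sqrt n)^n\bigr),\\
u=\log\frac{\eta+|f|^2}{\eta+1},\qquad v(z)=\sum_{j\in\mathbb Z}4^ju(2^{-j}z).
\end{gather*}
The function $u$ is smooth, psh, and bounded from below, $u(z)=O(|z|^3)$ near the origin, and
$$
u(z)\le2\log(1+|z|^3)+n\log\bigl(1+|z/\sqrt n|^3\bigr).
$$
Since $\sum_j4^j\log(1+|2^{-j}z|^3)\le C|z|^2$, the series defines a psh function with $v(0)=0$ and $v\le C_4\Phi$, where $C_4$ does not depend on $n$ and $\eta$. Let $B$ be the ball of radius $1/4$ centered at $(1,0,\dots,0)$. The map $f$ has a single zero in $\overline B$, of multiplicity $n^{d-1}$. By the change of variables $w=f(z)/\sqrt\eta$,
$$
\int_BMu\,dm\to n^{d-1}\int_{\C^d}M\log(1+|w|^2)\,dm(w),\qquad\eta\to0.
$$
Fix a small $\eta$. Let $\mu(z)=(2C_4)^{-d}(Mu)(2^{-j}z)$ on the disjoint balls $2^jB$, $j\in\mathbb Z$, and let $\mu=0$ elsewhere. Then $M\bigl(v/(2C_4)\bigr)\ge\mu$, so that $\sigma(\mu)\le1/2$. On the other hand, the mean of $\mu$ over every ball $B_r$ is at least $c(d)n^{d-1}$. It remains to take $n$ large.
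\end{proof}

\end{document}
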